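\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\smat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
\newcommand{\id}{\mathbf{1}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bs}{\mathcal{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\mm}{\mathbf{m}}
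\newcommand{\nn}{\mathbf{n}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ww}{\boldsymbol{\omega}}
\newcommand{\HF}{\mathbf{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Hida family of theta lifts via Hilbert theta series]
{Hida family of theta lifts from $\UU(1)$ to definite $\UU(2)$ via Hilbert theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a CM extension $\K/\F$ that is ordinary at an odd prime $p$, Y.-S.~Lee interpolated the theta lifts of algebraic Hecke characters to a definite $\UU(2)$ by a Hida family and gave conditions under which the family is primitive. We give a short proof of both results. The family is obtained by evaluating Hilbert theta series at a CM point, and primitivity follows from one toric period and Ihara's lemma. The proof uses no unitary Shimura variety and no theorem on twisted $L$-values modulo $p$, so the hypotheses of such a theorem can be dropped.
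\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

To use a theta lift in a congruence argument, one has to know that it is $p$-integral and nonzero modulo $p$. On a quasi-split group both properties can be read from a Fourier expansion. A definite unitary group has no cusps, so a substitute is needed. Harris \cite{Harris} used toric periods to prove rationality, and Finis \cite{Finis} used algebraic theta functions in the case of $\UU(1)$. Over an imaginary quadratic field, $p$-adic families of theta lifts to a definite $\UU(2)$ occur in \cite{Wan} and \cite{CLW}. Over a general CM field, Lee \cite{Lee} constructed such a family by pull-back from $\UU(2,2)$ and proved that it is primitive. He then used it to construct an Euler system \cite{Lee25}. This article gives a simpler proof of the main theorem of \cite{Lee}.

Let $\K$ be a CM field with maximal real subfield $\F$. Let $p$ be an odd prime, unramified in $\F$, such that all places of $\F$ above $p$ split in $\K$, and let $\Sigma$ be a $p$-ordinary CM type. Let $G$ be the group $\{g\mid gg^*=\id_2\}$ over $\F$. Fix a Hecke character $\chi$ of $\K$ whose restriction to $\A_\F^\times$ is the quadratic character $\epsilon$ of $\K/\F$, subject to three conditions:
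\begin{enumerate}[label={($\chi$\arabic*)}]
\item\label{chi1} $L(\frac12,\chi)\neq0$;
\item $p$ is prime to the conductor $\fc$ of $\chi$;
\item $\chi_\circ\coloneqq\chi|\cdot|_\K^{1/2}$ has infinity type $\Sigma^c$.
\end{enumerate}
Let $\fs=\bar\fs$ be an ideal of $\oo_\K$, prime to $p\fc$, all of whose prime factors are split. As in \cite{Lee}, $\fG^a_\fs$ denotes the maximal pro-$p$ anticyclotomic quotient of the ray class group of conductor $p^\infty\fs$. A Hecke character $\eta$ is \emph{admissible} if its conductor divides $p^\infty\fs$ and its infinity type is $k\Sigma$ with $k\geq0$. Its pull-back theta lift, normalized by the CM periods $\Omega_\infty$ and $\Omega_p$, is a function $f(\eta)$ on $G(\A_f)$; see Definitions \ref{def:lift} and \ref{def:f}. Put
\[
Q=\prod_{v\mid\fc,\ v\text{ inert}}(1+q_v^{-1}),\qquad
D(\chi)=\frac IQ\cdot\frac{L(\frac12,\chi)}{\Omega_\infty^\Sigma},
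\]
where the positive integer $I$ is an index fixed in \S\ref{sec:choice}, independently of $\fs$ and $\eta$.

\begin{thm}\label{thm:main}\hfill
\begin{enumerate}
\item There is a Hida family $\HF^\circ_\fs$ on $\fG_\fs^a$ that interpolates the pull-back theta lifts $f(\eta)$ of the admissible characters.
\item If $D(\chi)$ is a $p$-adic unit, then $\HF^\circ_\fs$ is primitive. More precisely, its specialization at every continuous character of $\fG_\fs^a$ is nonzero modulo the maximal ideal.
\end{enumerate}
\end{thm}

The two parts are Theorems \ref{thm:family} and \ref{thm:primitive}. The hypothesis in (2) holds for all large $p$, and it follows from Lee's explicit largeness condition (\S\ref{sec:large}). Thus the theorem contains \cite[Theorem 0.1]{Lee}, where $\chi$ must in addition satisfy the hypotheses of \cite[Theorem A]{Hsieh}.

\subsection*{The method}
For (1), Lee computes Fourier coefficients on $\UU(2,2)$, builds a measure on its Igusa tower, and restricts it along an embedding of Igusa schemes. But the point at which the restriction is taken is a scalar matrix $\tau\id_2$. If the group variables are moved into the Schwartz function, every value of the lift becomes a value at $\tau$ of a Hilbert theta series. Away from $p$ the Weil representation preserves integrality of Schwartz functions. The congruences we need are therefore visible term by term, and no Fourier coefficient has to be computed.

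For (2), Lee needs a twist that makes two Hecke $L$-values units at the same time, and obtains it from \cite{Hsieh}. This is a deep input. As explained in \cite{BHTY}, the form of Hsieh's theorem that gives simultaneous non-vanishing is affected by a gap in a Zariski density theorem, and it is established there for $p\geq5$ using Ratner's theorem. We use no twist. Since $\fG_\fs^a$ is pro-$p$, all specializations are congruent to the lift of the trivial character. That lift is a stabilization of a form $f_0$ whose untwisted toric period is $D(\chi)^2$ up to a unit. Ihara's lemma shows that stabilization cannot make $f_0$ vanish modulo $p$.

\subsection*{Attributions and scope}
The pull-back lifts and the test functions are Lee's, as is the use of a toric period to detect primitivity. Lemma \ref{lem:hecke} and \S\ref{sec:split} redo short computations of his. Evaluating a measure of Hilbert modular forms at a CM point is the method of Katz \cite{Katz}. The deduction of Ihara's lemma from strong approximation is well known \cite{Taylor,Vatsal}, and non-Eisenstein properties of CM forms on definite groups are also proved in \cite{BHKO,BHTY}. Apart from classical facts, we rely only on the five results stated in \S\ref{sec:rankone} and \S\ref{sec:katz}. No result of \cite{Lee} is used.

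We construct the family on a larger group $\Gamma_\fs$, which need not be pro-$p$. Primitivity is asserted only on $\fG_\fs^a$, as in \cite{Lee}. We do not treat the inner product formula \cite[Theorem 0.2]{Lee}.

\subsection*{Structure of the article}
The lifts are defined in \S2, and their Hecke eigenvalues and one toric period are computed in \S3. In \S4 we prove the congruences between values of theta series. Section 5 contains the definition of Hida families and Ihara's lemma. The theorem is proved in \S6.

\section{Notations}

Let $d=[\F:\Q]$, let $\dd$ be the different of $\F$, and let $\A$ and $\A_f$ be its adeles and finite adeles. At a finite place $v$ of $\F$ we use the usual symbols $\oo_v,\varpi_v,q_v$, and we put $\oo_p=\oo_\F\otimes\Z_p$ and $\F_p=\F\otimes\Q_p$. Let $\psi$ be the character of $\A/\F$ that equals $e^{2\pi ix}$ at each real place. Global $L$-functions have no archimedean factors.

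We identify $\C$ with $\C_p$ by a fixed isomorphism. The words \emph{integral} and \emph{unit} refer to the valuation ring $\bar\Z_p$ of $\C_p$, whose maximal ideal is $\fm$. We write $x\doteq y$ if $x$ is a unit times $y$. Let $\W\subset\bar\Z_p$ be the ring of Witt vectors of $\bar\Z_p/\fm$.

\subsection{CM types}
The embeddings in $\Sigma$ induce a set $\Sigma_p$ of $p$-adic places of $\K$, one above each $v\mid p$. For every finite split place $v$ we choose $w\mid v$, with $w\in\Sigma_p$ if $v\mid p$. Then $\K_v=\K_w\times\K_{\bar w}=\F_v\times\F_v$, and we write a row vector $z\in\K_v^n$ as $(a,b)$ with $a=z_w$ and $b=z_{\bar w}$.

In this way each $\sigma\in\Sigma$ gives a map $\F_p\to\C_p$. A polynomial $P$ on $(\C^n)^\Sigma$ thus becomes a function $P(a)$ on $\F_p^n$, and $P(z)=P(a)$ for $z\in\K^n$. We say that $P$ has degree $\kappa=\sum\kappa_\sigma\sigma$ if it is homogeneous of degree $\kappa_\sigma$ in the variables at each $\sigma$.

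At finite places outside $\Sigma_p^c$ the character $\chi_\circ$ agrees with its $p$-adic avatar, so its values there are algebraic units. In particular
\[
\lambda_v\coloneqq\chi_{\circ,w}(\varpi_v)
\]
is a unit for every split $v$, including $v\mid p$.

Following \cite{Lee}, fix $\delta=-\bar\delta\in\K^\times$, prime to $p$, such that
\begin{equation}\label{eq:delta}
\chi_v(\delta)\,\varepsilon(\tfrac12,\chi_v^{-1},\psi_v\circ\Tr)=1\quad\text{for all places }v\text{ of }\F.
\end{equation}
To see that $\delta$ exists, note that the left sides are signs, trivial at split places, whose product is $1$ by \ref{chi1}. Replacing $\delta$ by $x\delta$ multiplies them by $\epsilon_v(x)$. So class field theory gives a solution, and we multiply it by a norm to make it prime to $p$. At infinity \eqref{eq:delta} says that $\operatorname{Im}\sigma(\delta)>0$ for $\sigma\in\Sigma$. Hence
\[
\tau\coloneqq-(2\delta)^{-1}=-\bar\tau
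\]
defines a point of $\mathfrak H^\Sigma$, where $\mathfrak H$ is the upper half plane.

\subsection{Unitary groups}
Let $\UU(n)=\{g\mid gg^*=\id_n\}$, so that $G=\UU(2)$, and put $\K^1=\UU(1)$. At a split place we identify $\UU(n)(\F_v)$ with $\GL_n(\F_v)$ by $g\mapsto g_w$. Let $T=\K^1\times\K^1$ be the diagonal torus of $G$. Write $\A^1$ and $\A_f^1$ for the adelic and finite adelic points of $\K^1$, and $\oo^1$ for the maximal compact subgroup of $\A^1_f$. Let $S$ be the set of places of $\F$ dividing $p\fs$. Then $\oo_S^\times=\prod_{v\in S}\oo_v^\times$ is a subgroup of $\oo^1$.

\subsection{Characters}
Put $\oo^1(\fs)=\{u\in\oo^1\mid u_p=1,\ u\equiv1\bmod\fs\}$, and let $\Gamma_\fs$ be the quotient of $\A_f^1$ by the closure of $\K^1\oo^1(\fs)$. It is profinite. If $\fG_\fs$ is the maximal pro-$p$ quotient of the ray class group of conductor $p^\infty\fs$, then $\gamma\mapsto\gamma^{1-c}$ identifies $\fG_\fs^a$ with the image of $\A^1_f$ in $\fG_\fs$. Thus $\fG_\fs^a$ is a pro-$p$ quotient of $\Gamma_\fs$.

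The lift of a Hecke character depends only on its restriction to $\A^1$. From now on we call a character $\eta$ of $\A^1/\K^1$ \emph{admissible of weight} $k\geq0$ if it is trivial on $\oo^1(\fs)$ and $\eta_\infty(h)=h^{k\Sigma}$. This includes the restrictions of all admissible Hecke characters. The avatar $\hat\eta(h)=\eta(h)h_p^{k\Sigma}$ is a character of $\Gamma_\fs$. The avatars of weight $0$ are all the characters of finite order, so they span a dense subspace of $C(\Gamma_\fs,\C_p)$.

\subsection{Measure}
We give the maximal compact subgroup of each $\K_v^1$ volume $1$, and write $[\K^1]=\K^1\backslash\A^1$ and $[T]=[\K^1]^2$. By weak approximation we can choose representatives $h_1,\dots,h_r$ of $\K^1\backslash\A_f^1/\oo^1$ that are trivial at $S$. The number $\nu$ of roots of unity in $\K$ is prime to $p$. If a function $\Xi$ on $[\K^1]$ is invariant under $\K^1_\infty$ and an open subgroup $U\subset\oo^1$, then
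\begin{equation}\label{eq:sum}
\int_{[\K^1]}\Xi(h)\,dh=\frac1{\nu\,[\oo^1:U]}\sum_{j=1}^r\ \sum_{u\in\oo^1/U}\Xi(h_ju).
\end{equation}
As $p$ is odd and unramified in $\K$, the class number formula gives
\begin{equation}\label{eq:vol}
\vol([\K^1])\doteq(2\pi)^{-d}L(1,\epsilon).
\end{equation}

\section{Weil representations}

Let $n\in\{1,2\}$. Over each $\F_v$ the quasi-split group $\UU(n,n)$ is generated by the elements $\mm(A)=\smat{A&\\&A^{-*}}$, $\nn(B)=\smat{\id_n&B\\&\id_n}$ with $B=B^*$, and $J=\smat{&-\id_n\\\id_n&}$. It contains $\SL_2$ through scalar blocks. Its Weil representation on the Schwartz space $\bs(\K_v^n)$ is given by \cite{Kudla}
\begin{equation}\label{eq:weil}
\begin{gathered}
\omega(\mm(A))\Phi(z)=\chi_\circ(\det A)\Phi(zA),\qquad
\omega(\nn(B))\Phi(z)=\psi(zBz^*)\Phi(z),\\
\omega(J)\Phi(z)=\gamma_v^{-n}\hat\Phi(z),\qquad
\hat\Phi(z)=\int\Phi(y)\psi(-\Tr yz^*)\,dy .
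\end{gathered}
\end{equation}
Here $dy$ is self-dual, and the Weil index $\gamma_v$ is a root of unity, equal to $i$ at real places. The functional $\Phi\mapsto\sum_{z\in\K^n}\Phi(z)$ on $\bs(\A_\K^n)$ is invariant under $\UU(n,n)(\F)$.

At a real place, let $P$ be a holomorphic polynomial, let $i(Z^*-Z)>0$, and let $g=\smat{A&B\\C&D}$. Then
\begin{equation}\label{eq:arch}
\omega(g)\big[P(z)e^{2\pi i\,zZz^*}\big]
=\frac{P\big(z(ZC^*+D^*)^{-1}\big)}{\det(CZ+D)}\,e^{2\pi i\,z(gZ)z^*}.
\end{equation}
Indeed both sides are compatible with products in $g$, and they agree on the generators. For $J$ this is the Gaussian integral. For a polynomial $P$ on $(\C^n)^\Sigma$ we put
\[
\Phi_P(z)=P(z)\exp\Big(2\pi i\sum_{\sigma\in\Sigma}\sigma(\tau)z_\sigma z_\sigma^*\Big).
\]

\subsection{Doubling method}
Let $\xi_0=\smat{-\tau\id_n&\tau\id_n\\\id_n&\id_n}$. The doubling embedding of $\UU(n)\times\UU(n)$ in $\UU(n,n)$ is
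\[
\iota(g,\beta)=\xi_0\smat{g&\\&\beta}\xi_0^{-1}.
\]
Define $\xi\in\UU(n,n)(\A_f)$ by letting $\xi_v$ have $w$-component $\xi_0$ if $v$ is split, and $\xi_v=1$ otherwise. Comparing $w$-components, we have at a split place
\begin{equation}\label{eq:xi}
\xi_v=s_v\,\mm\big((1,\delta_w)\id_n\big),\qquad
s_v=\smat{-\tau_w&-1/2\\1&\delta_w}=\nn(-\tau_w)J\nn(\delta_w)\in\SL_2(\F_v).
\end{equation}
Put
\[
R(g,\beta)=\chi(\det\beta)^{-1}\omega\big(\xi^{-1}\iota(g,\beta)\xi\big),\qquad
\Theta(\Phi)=\sum_{z\in\K^n}\omega(\xi)\Phi(z).
\]
Then $\Theta$ is invariant under $R(g,\beta)$ for rational $g$ and $\beta$. For $n=2$ and diagonal $g,\beta$, both $R$ and $\Theta$ are tensor products of their analogues for $n=1$.

\begin{lem}\label{lem:R}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R(g,g)\Phi(z)=\Phi(zg)$.
\item At infinity, $R(g,\beta)\Phi_P=\Phi_{P(\,\cdot\,g)}$.
\item At a split place, $R(g,\beta)\Phi(a,b)=\chi_{\circ,w}(\det g\beta^{-1})\,\Phi(ag,b\beta^{-\intercal})$.
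\item At a finite place $v\nmid p$, all operators $\omega(g)$ and $R(g,\beta)$ preserve the functions with integral values, and also those with algebraic values.
\end{enumerate}
\end{lem}
\begin{proof}
(a) holds because $\iota(g,g)=\mm(g)$ commutes with $\xi$. For (b), the definition shows that $\iota(g,\beta)$ fixes $Z=\tau\id_n$, with $CZ+D=\beta$ and $ZC^*+D^*=g^{-1}$. Now use \eqref{eq:arch} and $\chi_\infty(\det\beta)=\det\beta^{-\Sigma}$. For (c), $\xi^{-1}\iota(g,\beta)\xi$ has $w$-component $\diag(g,\beta)$, so it equals $\mm((g,\beta^{-\intercal}))$; and $\chi_{\bar w}=\chi_w^{-1}$. For (d), the operators \eqref{eq:weil} form finite linear combinations of values of $\Phi$. The coefficients are products of roots of unity, powers of $q_v^{\pm1/2}$ and values of $\chi_{\circ,v}$, and all of these are algebraic units.
\end{proof}

\subsection{Pull-back theta lifts}
\begin{defn}\label{def:lift}
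Let $n=2$. For a character $\eta$ of $[\K^1]$, a polynomial $P$ and $\Psi\in\bs(\A_{\K,f}^2)$, the \emph{pull-back theta lift} is the function on $G(\F)\backslash G(\A)$ given by
\[
\vartheta(\eta,P,\Psi)(g)=\int_{[T]}\int_{[\K^1]}\eta(h)\,
\Theta\big(R(h^{-1}g,h^{-1}\beta)(\Phi_P\otimes\Psi)\big)\,dh\,d\beta .
\]
\end{defn}
By Lemma \ref{lem:R}(a), the inner integral is $\chi(\det\beta)^{-1}$ times the theta lift of $\eta$ to $\UU(2,2)$, evaluated at $\iota(g,\beta)\xi$. So this is the lift considered in \cite[\S6.2]{Lee}. It has central character $\eta$, and right translation by $g\in G(\A_f)$ replaces $\Psi$ by $R(g,1)\Psi$.

\subsection{The case of $\UU(1)$}\label{sec:rankone}
We quote three standard results for $n=1$. In the first two, $v$ is finite and non-split. Let $(\rho,H)$ be the smooth irreducible representation, with central character $\psi_v$, of the Heisenberg group of the skew-Hermitian line $(\K_v,\delta)$. Let $\omega_v$ be the Weil representation of $\K_v^1$ on $H$ attached to $\chi_v$.

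\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} \emph{Doubling} \cite{HKS}. View $E\in H\otimes H^\vee$ as an operator of finite rank. For a suitable constant $c\in\K_v^\times$, the map sending $E$ to $\varphi_E(z)=\tr(\rho(cz)E)$ is an isomorphism onto $\bs(\K_v)$, and $R(\alpha,1)\varphi_E=\varphi_{\omega_v(\alpha)E}$.
\item\label{W2} \emph{Dichotomy} (\cite{Rogawski}, \cite[\S8]{HKS}; see also \cite[\S3]{BFG}). Under \eqref{eq:delta}, the trivial character of $\K_v^1$ occurs exactly once in $\omega_v$.
\item\label{W3} \emph{The Rallis inner product formula} \cite[Theorem 2.6]{Yang}. For finite $v$ and $\varphi_v\in\bs(\K_v)$ put
\[
Z_v(\varphi_v)=\int_{\K_v^1}\big(\omega(\xi_v)R(\alpha,1)\varphi_v\big)(0)\,d\alpha .
\]
Then for $\varphi=\otimes\varphi_v\in\bs(\A_{\K,f})$,
\begin{multline*}
\iint_{[\K^1]^2}\Theta\big(R(\alpha,\beta)(\Phi_1\otimes\varphi)\big)\,d\alpha\,d\beta\\
=\frac{\vol([\K^1])}2\,\frac{L(\frac12,\chi)}{L(1,\epsilon)}
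\prod_{v\nmid\infty}\frac{L(1,\epsilon_v)}{L(\frac12,\chi_v)}Z_v(\varphi_v),
\end{multline*}
and almost all factors of the product are $1$. The archimedean integrals are $1$ by Lemma \ref{lem:R}(b) and have been omitted.
\end{enumerate}

\section{Main computations}

\subsection{The choice of Schwartz functions}\label{sec:choice}
Define $\varphi=\otimes\varphi_v\in\bs(\A_{\K,f})$ as follows.
\begin{itemize}
\item If $v$ is split, $\varphi_v(a,b)=\phi_v(a)\phi_v(b)$, where $\phi_v=\id_{\oo_v}$ for $v\nmid\fc$ and $\phi_v=\chi_w^{-1}\id_{\oo_v^\times}$ for $v\mid\fc$.
\item If $v$ is non-split and $w\mid v$, then $\varphi_v=\id_{\fa_v}$. Here $\fa_v$ is any fractional ideal of $\K_w$, equal to $\oo_w$ for almost all $v$, such that
\begin{equation}\label{eq:small}
\varpi_v\,\tau\dd\,\fa_v\bar\fa_v\subset\fc\oo_w\cap\varpi_v\oo_w .
\end{equation}
\end{itemize}
Then $\varphi(zu)=\varphi(z)$ for $u\in\oo^1$. Fix an open subgroup $U=\prod U_v$ of $\oo^1$ such that $R(1,U)$ fixes $\varphi$, and put $I=[\oo^1:U]$. For admissible $\eta$ define
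\[
\Psi_0(z_1,z_2)=\varphi(z_1)\varphi(z_2),\qquad
\Psi_\eta(z)=\eta(a_1)\id_{\oo_S^\times}(a_1)\,\Psi_0(z),
\]
where $a_1=(z_{1,w})_{v\in S}$. We have $\Psi_\eta(zu)=\eta(u)\Psi_\eta(z)$ for $u\in\oo^1$. By Lemma \ref{lem:R}(c), $R(1,U\times U)$ fixes $\Psi_\eta$ as well as $\Psi_0$.

\begin{rem}
Up to a constant unit, these choices include those of \cite[\S\S3.1, 3.3.2]{Lee}. In the notation used there, $\fa_v=2a_n\delta\varpi_E^{-d_n}\oo_E$. The left side of \eqref{eq:small} is then generated by $\varpi^{n+1}\varpi_E^{c}$, where $n+1\geq c(\chi)\geq1$.
\end{rem}

\subsection{Hecke eigenvalues}
For a split place $v$ we define, in terms of right translations,
\[
\mathrm U_v=\sum_{x\in\oo_v/\varpi_v}\smat{\varpi_v&x\\&1},\qquad
\mathrm T_v=\mathrm U_v+\smat{1&\\&\varpi_v},\qquad
t_v=\smat{\varpi_v^{-1}&\\&1}.
\]
Put $\vartheta_0=\vartheta(\id,1,\Psi_0)$, where $\id$ is the trivial character, and $\vartheta_\eta=\vartheta(\eta,1,\Psi_\eta)$ for $\eta$ of weight $0$. By Lemma \ref{lem:R}(c), $\vartheta_0$ is right invariant under $\GL_2(\oo_v)$ for split $v\nmid\fc$. It is also right invariant under the maximal compact subgroup of $T(\A)$. Indeed, for $t$ in that subgroup $R(t,t)$ fixes $\Phi_1\otimes\Psi_0$, and $R(1,t)$ is absorbed by the integral over $[T]$.

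\begin{lem}\label{lem:hecke}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathrm T_v\vartheta_0=(\lambda_v^{-1}+q_v\lambda_v)\vartheta_0$ for split $v\nmid\fc$.
\item $\mathrm U_v\vartheta_\eta=\lambda_v^{-1}\eta_v(\varpi_v)\vartheta_\eta$ for $v\in S$.
\item $\vartheta_{\id}=\prod_{v\in S}(1-\lambda_vt_v)\vartheta_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\phi(a)$ be the factor of the Schwartz function that depends on $a\in\F_v^2$. Translation by $g$ replaces it by $\chi_{\circ,w}(\det g)\phi(ag)$. In view of the central character, replacing $\phi(a)$ by $\phi(\varpi_va)$ multiplies the lift by $\lambda_v^{-2}\eta_v(\varpi_v)$.

For $\phi=\id_{\oo_v^2}$, the sum of $\phi(ag)$ over the matrices in $\mathrm T_v$ counts the lattices that contain $a$ and contain $\oo_v^2$ with index $q_v$. It equals $\phi(\varpi_va)+q_v\phi(a)$, which gives (a). For $\phi(a)=\eta_v(a_1)\id_{\oo_v^\times\times\oo_v}(a)$ we have $\sum_x\phi(\varpi_va_1,xa_1+a_2)=\phi(\varpi_va)$, which gives (b). Finally (c) is the identity $\id_{\oo_v^\times\times\oo_v}(a)=\id_{\oo_v^2}(a)-\id_{\oo_v^2}(at_v)$.
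\end{proof}

\subsection{Toric period}
\begin{prop}\label{prop:period}
We have
\[
\sum_{j=1}^r\vartheta_0\smat{h_j&\\&1}\doteq\left(\frac{L(\frac12,\chi)}{(2\pi)^dQ}\right)^2 .
\]
\end{prop}

By \eqref{eq:sum}, the left side is $\nu\int_{[\K^1]}\vartheta_0(\diag(\alpha,1))\,d\alpha$. In the variables $(\alpha/h,\beta_1/h)$ and $(1/h,\beta_2/h)$, this fourfold integral is the square of the integral in \ref{W3}. At a non-split place, $L(1,\epsilon_v)/L(\frac12,\chi_v)$ is $(1+q_v^{-1})^{-1}$ if $v$ is inert and divides $\fc$, and is $1$ otherwise. By \eqref{eq:vol} it therefore suffices to prove that
\[
Z_v(\varphi_v)\doteq L(\tfrac12,\chi_v)/L(1,\epsilon_v)\ \text{ for split }v,\qquad
Z_v(\varphi_v)\doteq1\ \text{ for non-split }v.
\]

\subsubsection{The split case}\label{sec:split}
By \eqref{eq:xi}, the functional $\varphi'\mapsto\omega(\xi_v)\varphi'(0)$ is a unit times $\iint\varphi'(a,b)\psi(ab)\,da\,db$. Put $\hat\phi_v(a)=\int\phi_v(b)\psi(ab)\,db$. Lemma \ref{lem:R}(c) and the substitution $x\mapsto x/a$ give
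\begin{align*}
Z_v(\varphi_v)&\doteq\iint\chi_w(x)|x|^{1/2}\phi_v(ax)\hat\phi_v(a)\,da\,d^\times x\\
&\doteq(1-q_v^{-1})\int\phi_v(x)\chi_w(x)|x|^{1/2}d^\times x\int\hat\phi_v(a)\chi_w^{-1}(a)|a|^{1/2}d^\times a .
\end{align*}
The first Tate integral is $L(\frac12,\chi_w)$. By the local functional equation the second is $\varepsilon(\frac12,\chi_w,\psi_v)L(\frac12,\chi_w^{-1})$. The root number is $1$ for $v\mid p$. For $v\nmid p$ it is a unit, because it and its inverse $\pm\varepsilon(\frac12,\chi_w^{-1},\psi_v)$ are both integral Gauss sums.

\subsubsection{The non-split case}
Suppose first that $\fa$ is a sufficiently small ideal, and let $c$ be as in \ref{W1}. Then $\rho$ restricts to a representation of the additive group $c\fa$. Its fixed space $H'$ is stable under $\K_v^1$ and contains the invariant line of \ref{W2}. It is the irreducible representation of a finite Heisenberg group. So $\dim H'$ is a power of the residue characteristic, and the projector $E$ onto $H'$ satisfies $\varphi_E=\dim H'\cdot\id_\fa$. Therefore
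\[
Z_v(\id_\fa)=\frac1{\dim H'}\int_{\K_v^1}\tr\big(\omega_v(\alpha)\mid H'\big)\,d\alpha=\frac1{\dim H'}\doteq1 .
\]

It remains to show that $Z_v$ kills $\varphi'=\id_{\fa_v}-[\fa_v:\fa]\id_\fa$ for ideals $\fa\subset\fa_v$. We parametrize $\K_v^1\smallsetminus\{-1\}$ by $\alpha_x=(1-x\tau)/(1+x\tau)$ with $x\in\F_v$. The Haar measure is proportional to $|1-x\tau|_\K^{-1}dx$, and
\begin{equation}\label{eq:cayley}
\iota(\alpha_x,1)=(1+x\tau)^{-1}\smat{1&x\tau^2\\x&1}=\nn(x\tau^2)\,\mm(1-x\tau)\smat{1&\\x&1}.
\end{equation}
Thus $Z_v(\varphi')$ is proportional to
\[
\int_{\F_v}\chi(1-x\tau)|1-x\tau|_\K^{-1/2}\,Y(x)\,dx,\qquad Y(x)=\big(\omega\smat{1&\\x&1}\varphi'\big)(0).
\]
The factorizations $\smat{1&\\x&1}=J^{-1}\nn(-x)J=\nn(1/x)\mm(1/x)J\nn(1/x)$ give
\[
Y(x)=\int\hat\varphi'(z)\psi(-xz\bar z)\,dz
=\gamma_v^{-1}\chi_\circ(x)^{-1}\int\varphi'(z)\psi(z\bar z/x)\,dz .
\]
Since $\int\varphi'=0$, the second expression vanishes unless $x\in\varpi_v\dd\fa_v\bar\fa_v$. For such $x$ the factor $\chi(1-x\tau)|1-x\tau|_\K^{-1/2}$ is $1$ by \eqref{eq:small}. So we are left with $\int Y(x)\,dx$, taken over any large ideal of $\F_v$. By the first expression this is a multiple of the integral of $\hat\varphi'$ over a set on which $z\bar z$ is small. As $\K_v$ is a field, that set is a small neighborhood of $0$, where $\hat\varphi'$ vanishes. This proves Proposition \ref{prop:period}.\qed

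\section{Review of Hilbert modular forms}

\subsection{Geometric and $p$-adic modular forms}\label{sec:katz}
Let $N\geq3$ be an integer prime to $p$, and put $M=N^2p^m$ and $\fb=(N\dd)^{-1}$. For $t\in\mathfrak H^\Sigma$ let
\[
\Lambda_t=\dd^{-1}+\fb t,\qquad A_t=\C^\Sigma/\Lambda_t,\qquad
\ii_t(x\otimes e^{2\pi i/M})=x/M .
\]
Then $A_t$ is an abelian variety with real multiplication by $\oo_\F$, with the differential $du$ of $\C^\Sigma$ and the level structure $\ii_t\colon\dd^{-1}\otimes\mu_M\hookrightarrow A_t$. We suppress its standard $\fb^{-1}$-polarization. The corresponding congruence group is
\[
\Delta_m=\{\gamma\in\SL_2(\oo_\F)\mid\gamma_{11}\equiv\gamma_{22}\equiv1\bmod M,\ N\mid\gamma_{12},\ Np^m\mid\gamma_{21}\}.
\]
We use the following two forms of the $q$-expansion principle; see \cite[\S\S1.2, 1.7, 1.9, 1.10]{Katz}, \cite[(5.13), (5.14)]{DR} and \cite[\S1]{HT}.
\begin{enumerate}[label=(H\arabic*)]
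\item\label{H1} A holomorphic Hilbert modular form $\theta$ of weight $\kappa$ on $\Delta_m$ is a geometric modular form, that is, a rule on triples $(A,\ww,\ii)$ with
\[
\theta(A,c\ww,\ii)=c^{-\kappa}\theta(A,\ww,\ii),\qquad\theta(A_t,2\pi i\,du,\ii_t)=\theta(t).
\]
It is defined over any field containing its Fourier coefficients and the conjugates of $\F$.
\item\label{H2} Let $A$ be defined over $\bar\Z_p$, with a structure $\ii$ of level $N^2p^\infty$. Let $\ww(\ii)$ be the differential that corresponds under $\ii$ to the standard one on $\dd^{-1}\otimes\hat{\mathbf G}_m$. Let $\theta_l$ be finitely many forms on $\Delta_m$, of any weights, with $p$-adically bounded Fourier coefficients. If $\sum_l\theta_l$ has integral Fourier coefficients, then $\sum_l\theta_l(A,\ww(\ii),\ii)$ is integral.
\end{enumerate}

\subsection{CM periods}
By the theory of complex multiplication, $\C^\Sigma/\oo_\K$ has a model over a number field with good ordinary reduction at $\fm$. Let $\Omega_\infty du$ be a N\'eron differential. Let $e\in\oo_\K\otimes\Z_p$ have component $\delta^{-1}$ at $\Sigma_p$ and $0$ at $\Sigma_p^c$. The maps
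\[
\ii_p(x\otimes e^{2\pi i/p^m})=xe/p^m
\]
identify $\dd^{-1}\otimes\mu_{p^\infty}$ with the $\Sigma_p$-part of the $p$-divisible group, which is its multiplicative part. Over a finite extension of $\W$ both groups have constant Cartier duals, so $\ii_p$ is defined over that ring. The $p$-adic period $\Omega_p\in(\bar\Z_p^\times)^\Sigma$ is given by $\Omega_\infty du=\Omega_p\ww(\ii_p)$. Put
\[
\Omega=2\pi i\,\Omega_p/\Omega_\infty,\qquad\text{so that}\qquad\ww(\ii_p)=\Omega^{-1}\cdot2\pi i\,du .
\]

Since $2\tau$ is prime to $p$, the lattice $\Lambda_\tau\subset\K$ agrees with $\oo_\K$ at $p$. So $A_\tau$ is related to $\C^\Sigma/\oo_\K$ by isogenies of degree prime to $p$, and it inherits a model and the map $\ii_p$. Let $\ii$ be the structure of level $N^2p^\infty$ that equals $\ii_\tau$ on $\dd^{-1}\otimes\mu_{N^2}$ and $\ii_p$ at $p$. The triple $X_N=(A_\tau,\ww(\ii),\ii)$ is defined over a finite extension of $\W$.

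\subsection{Theta series at the CM point}
Call $\Psi\in\bs(\A_{\K,f}^2)$ \emph{standard} if it is a finite sum of functions
\[
[\Psi^p,\phi]\coloneqq\Psi^p(z^p)\,\phi(a)\,\id_{\oo_p^2}(b),
\]
where $z_p=(a,b)$, the function $\Psi^p$ is a Schwartz function away from $p$, and $\phi$ is locally constant with support in $\oo_p^2$.

\begin{prop}\label{prop:key}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $P_l$ be finitely many polynomials of degrees $\kappa_l$, and let $\Psi_l$ be standard. If the function $\sum_lP_l(a)\Psi_l(z)$ is integral, then so is the number
\[
\sum_l\Omega^{\kappa_l+2\Sigma}\,\Theta(\Phi_{P_l}\otimes\Psi_l).
\]
\item Fix $\Psi^p$ with algebraic values. As $\phi$ runs over the $\Z$-valued functions, the numbers $\Omega^{2\Sigma}\Theta(\Phi_1\otimes[\Psi^p,\phi])$ lie in one finite extension of $\W[1/p]$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P$ have degree $\kappa$ and let $\Psi$ be standard. Put $\Psi'=\omega(\xi^p)\Psi$, where $\xi^p$ is the part of $\xi$ away from $p$, and
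\[
\theta(t)=\sum_{z\in\K^2}P(z)\Psi'(z)\,e^{2\pi i\Tr_{\F/\Q}(t\,zz^*)},\qquad t\in\mathfrak H^\Sigma .
\]
By smoothness, $\Psi'$ is fixed by the principal congruence subgroup of $\SL_2(\A_f)$ of some level $Np^m$. Because of its support it is also fixed by $\nn(\oo_p)$. So by \eqref{eq:arch}, the theta series $\theta$ is a Hilbert modular form of weight $\kappa+2\Sigma$ on $\Delta_m$. Its Fourier coefficients are bounded. We claim that
\begin{equation}\label{eq:value}
\Omega^{\kappa+2\Sigma}\,\Theta(\Phi_P\otimes\Psi)=\theta(X_N).
\end{equation}

At $v\mid p$ the second factor of $\xi_v$ in \eqref{eq:xi} fixes standard functions. Hence $\omega(\xi)\Psi=\omega(s)\Psi'$ with $s=(s_v)_{v\mid p}\in\SL_2(\oo_p)$. Choose $\gamma\in\SL_2(\oo_\F)$ with $\gamma\equiv1\bmod N^2$ and $\gamma\equiv s\bmod p^m$. Then $\omega(s)\Psi'=\omega(\gamma_f)\Psi'$. We move $\gamma$ to infinity by rational invariance, and \eqref{eq:arch} gives
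\[
\Theta(\Phi_P\otimes\Psi)=y^{-\kappa-2\Sigma}\,\theta(\gamma^{-1}\tau),\qquad y=\gamma_{11}-\gamma_{21}\tau .
\]
Multiplication by $y$ is an isomorphism of polarized varieties $A_{\gamma^{-1}\tau}\to A_\tau$. By \ref{H1} the right side is therefore $\theta(A_\tau,2\pi i\,du,\ii')$, where $\ii'(x\otimes e^{2\pi i/M})=xy/M$.

As $\gamma\equiv1\bmod N^2$, the structure $\ii'$ agrees with $\ii_\tau$ at level $N^2$. Modulo $p^m$ we have $(\gamma_{11},\gamma_{21})\equiv(-\tau_w,1)$ at each $v\mid p$. So in $\K_w\times\K_{\bar w}$,
\[
y\equiv(-\tau_w-\tau_w,\ -\tau_w+\tau_w)=(\delta_w^{-1},0)=e .
\]
Thus $\ii'$ agrees with $\ii_p$ at level $p^m$. This proves \eqref{eq:value}.

For (a), take the same $N$ and $m$ for all $l$. The operator $\omega(\xi^p)$ commutes with multiplication by $P_l(a)$, so $\sum_lP_l(a)\Psi_l'(z)$ is integral by Lemma \ref{lem:R}(d). Each Fourier coefficient of $\sum_l\theta_l$ is a finite sum of values of this function. Now apply \ref{H2} and \eqref{eq:value}. For (b), $N$ does not depend on $\phi$, and the coefficients of $\theta$ lie in a number field that does not depend on $\phi$. Now apply \ref{H1} and \eqref{eq:value}.
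\end{proof}

\section{Hida theory on the definite unitary group}

\subsection{$p$-adic modular forms and Hida families}
Let $K=\prod_vK_v\subset G(\A_f)$ be a compact subgroup, open away from $p$, of the following kind. For $v\mid p$, the group $K_v$ consists of the matrices $\smat{1&*\\0&*}$ in $\GL_2(\oo_v)$. For $v\mid\fs$ it consists of those that have this shape modulo $\fs$. For $v\notin S$ we require that $R(K_v,1)$ fix $\Psi_0$. By Lemma \ref{lem:R}(c), $R(K,1)$ fixes every $\Psi_\eta$.

The space $V$ of $p$-adic modular forms consists of the continuous functions
\[
G(\F)\backslash G(\A_f)/K\to\bar\Z_p .
\]
The operators $\mathrm U_v$ for $v\mid p$ and the central translations $\langle t\rangle$ for $t\in\A_f^1$ act on it. The ordinary part $V^{\mathrm{ord}}$ is the closed submodule fixed by the projector $\lim_n(\prod_{v\mid p}\mathrm U_v\langle\varpi_v\rangle)^{n!}$.

\begin{defn}
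Let $\Gamma$ be a quotient of $\Gamma_\fs$. A \emph{Hida family} on $\Gamma$ is a measure on $\Gamma$ with values in $V^{\mathrm{ord}}$, that is, a $\bar\Z_p$-linear map $\HF\colon C(\Gamma,\bar\Z_p)\to V^{\mathrm{ord}}$, with two properties.
\begin{enumerate}[label=(\roman*)]
\item $\langle t\rangle\HF(\alpha)=\HF(\alpha(t\,\cdot))$ for all $t\in\A_f^1$.
\item For the ring of integers $\oo$ of some finite extension of $\W[1/p]$, the map $\HF$ sends $\oo$-valued functions to $\oo$-valued forms.
\end{enumerate}
\end{defn}
Such a measure is an $\oo[[\Gamma]]$-adic ordinary form in the sense of \cite[\S5.3]{Lee}.

\subsection{Ihara's lemma}
\begin{lem}\label{lem:ihara}
Let $f\colon G(\F)\backslash G(\A_f)\to\bar\Z_p/\fm$ be a nonzero function that is right invariant under an open subgroup and under $\oo^1\times\oo^1\subset T(\A_f)$. Suppose that $\mathrm T_uf=(\lambda_u^{-1}+q_u\lambda_u)f$ for almost all split places $u$. If $v$ is split and $f$ is right invariant under $\GL_2(\oo_v)$, then $f$ is not an eigenvector of $t_v$.
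\end{lem}
\begin{proof}
Suppose that it is. Then $f$ is invariant under $t_v^n\GL_2(\oo_v)t_v^{-n}$ for all $n\in\Z$. Hence it is invariant under both unipotent subgroups, and so under $\SL_2(\F_v)$. Let $G'$ be the kernel of $\det$ on $G$. For fixed $g$, the locally constant function $x\mapsto f(xg)$ on $G'(\A_f)$ is constant on $G'(\F)\SL_2(\F_v)$, which is dense by strong approximation. Thus $f(g)$ depends only on $\det g$. By the invariance under $T(\F)$ and $\oo^1\times\oo^1$, it depends only on the class of $\det g$ in $\K^1\backslash\A_f^1/\oo^1$.

For $x\in\oo_\K$, the residue of $x^\Sigma$ modulo $\fm$ is the product over $w\in\Sigma_p$ of the norms of $x\bmod w$ to $\Z/p\Z$. The same holds for $\Sigma^c$, and these norms are surjective. By Dirichlet's theorem for ray classes, there are therefore infinitely many split principal primes $(x)$ of $\K$ with
\[
x\equiv1\bmod\fc,\qquad x^\Sigma\equiv x^{\Sigma^c}\equiv-1\bmod\fm .
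\]
These conditions are stable under conjugation, so we may assume that $(x)$ is the chosen place above a place $u$ at which the hypothesis on $\mathrm T_u$ holds.

Then $\lambda_u=x^{-\Sigma^c}$ and $q_u=x^{\Sigma+\Sigma^c}$, so $\mathrm T_uf=(x^{\Sigma^c}+x^\Sigma)f=-2f$. On the other hand, each matrix in $\mathrm T_u$ has determinant in $(x/\bar x)\oo^1$, so $\mathrm T_uf=(q_u+1)f=2f$. As $p$ is odd, $f=0$, a contradiction.
\end{proof}

\section{Construction of Hida families}

\subsection{Family of pull-back theta lifts}
For $k\geq0$ and $g\in G(\A_f)$, let $P_{k,g}$ be the polynomial $\prod_{\sigma\in\Sigma}(z_\sigma\,\sigma(g_p))_1^k$, where the subscript $1$ denotes the first coordinate.

\begin{defn}\label{def:f}
For $\eta$ admissible of weight $k$ and $g\in G(\A_f)$, put
\[
f(\eta)(g)=I^2\,\Omega^{(k+2)\Sigma}\,\vartheta(\eta,P_{k,g},\Psi_\eta)(g).
\]
\end{defn}
This is the $p$-adic modular form attached to the vector-valued lift $P\mapsto\vartheta(\eta,P,\Psi_\eta)$. The normalization is that of \cite[\S6.2]{Lee}, up to a unit independent of $\eta$. The function $f(\eta)$ is locally a polynomial in $g_p$, hence continuous. It is left invariant under $G(\F)$ by Lemma \ref{lem:R}(b), it is right invariant under $K$, and its central character is $\hat\eta$.

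\begin{thm}\label{thm:family}
There is a unique Hida family $\HF_\fs$ on $\Gamma_\fs$ such that $\HF_\fs(\hat\eta)=f(\eta)$ for every admissible $\eta$. Its push-forward $\HF_\fs^\circ$ to $\fG_\fs^a$ is a Hida family with the same property for all $\hat\eta$ that factor through $\fG_\fs^a$.
\end{thm}
\begin{proof}
The main point is the following implication for finite sums:
\begin{equation}\label{eq:kummer}
\alpha=\sum_\eta c_\eta\hat\eta\ \text{ is integral}\quad\Longrightarrow\quad\sum_\eta c_\eta f(\eta)\ \text{ is integral}.
\end{equation}
By weak approximation it suffices to check this at elements $g$ with $g_p\in\GL_2(\oo_p)$. The integrand in Definition \ref{def:lift} is invariant under $\K_\infty^1\oo^1$ in $h$ and under $(\K_\infty^1U)^2$ in $\beta$. So \eqref{eq:sum} gives
\begin{equation}\label{eq:finite}
f(\eta)(g)=\nu^{-3}\sum_{j,\beta}\Omega^{(k+2)\Sigma}\,\Theta\big(\Phi_{P_{k,g}}\otimes R(g,\beta)\Psi_{\eta,j}\big).
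\end{equation}
Here $\Psi_{\eta,j}(z)=\eta(h_j)\Psi_\eta(h_j^{-1}z)$, and $\beta$ runs over a fixed finite subset of $T(\A_f)$ with $\beta_p\in\GL_2(\oo_p)$. Write $k(\eta)$ for the weight of $\eta$. Since $h_j$ is trivial at $S$, the definitions of $\Psi_\eta$ and $\hat\eta$ give
\begin{equation}\label{eq:alpha}
\sum_\eta c_\eta P_{k(\eta),1}(a)\,\Psi_{\eta,j}(z)=\alpha(h_ja_1)\,\Psi_{\id}(h_j^{-1}z),
\end{equation}
and this function is integral. Away from $p$, the operator $R(g,\beta)$ preserves integrality. At $p$ it is the substitution $a\mapsto ag_p$, which turns $P_{k,1}$ into $P_{k,g}$. Hence the functions $R(g,\beta)\Psi_{\eta,j}$ are standard, and
\[
\sum_\eta c_\eta P_{k(\eta),g}(a)\,R(g,\beta)\Psi_{\eta,j}
\]
is integral for each $j$ and $\beta$. Now \eqref{eq:kummer} follows from \eqref{eq:finite} and Proposition \ref{prop:key}(a).

By \eqref{eq:kummer} and scaling, $\hat\eta\mapsto f(\eta)$ extends to a well-defined linear map that does not increase the supremum norm. By density it extends uniquely to a measure $\HF_\fs$ with values in $V$. For $\eta$ of weight $0$, the form $f(\eta)$ has central character $\hat\eta$. It is ordinary, because its eigenvalues in Lemma \ref{lem:hecke}(b) are units. By density again, $\HF_\fs$ takes values in $V^{\mathrm{ord}}$ and satisfies (i).

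For (ii) it suffices to take $\alpha$ locally constant and $\Z$-valued, with $g_p\in\GL_2(\oo_p)$ and $g^p$ in a fixed finite set of class representatives. By \eqref{eq:finite} and \eqref{eq:alpha}, $\nu^3\HF_\fs(\alpha)(g)$ is then a sum of numbers $\Omega^{2\Sigma}\Theta(\Phi_1\otimes[\Psi^p,\phi])$ with $\Z$-valued $\phi$. The functions $\Psi^p$ have algebraic values and depend only on $g^p$, $j$, $\beta$ and a class of $a_1$ modulo $\fs$. There are finitely many of them, so Proposition \ref{prop:key}(b) gives (ii).
\end{proof}

\subsection{Primitivity and toric periods}
\begin{thm}\label{thm:primitive}
The number $D(\chi)$ is integral. If it is a unit, then $\HF_\fs^\circ(\alpha)\not\equiv0\bmod\fm$ for every continuous character $\alpha$ of $\fG_\fs^a$.
\end{thm}
\begin{proof}
Put $f_0=I^2\Omega^{2\Sigma}\vartheta_0$. Formula \eqref{eq:finite} holds for $f_0$ with $\Psi_0$ in place of $\Psi_\eta$, so $f_0$ is integral by Proposition \ref{prop:key}(a). Proposition \ref{prop:period} gives
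\[
\sum_{j=1}^rf_0\smat{h_j&\\&1}\doteq D(\chi)^2 .
\]
Hence $D(\chi)$ is integral, and if it is a unit then $f_0\not\equiv0\bmod\fm$.

By Lemma \ref{lem:hecke}(c), $f(\id)=\prod_{v\in S}(1-\lambda_vt_v)f_0$. We apply the factors one at a time. Each preserves integrality and invariance under $\oo^1\times\oo^1$, and commutes with the action of the other places. So by Lemma \ref{lem:hecke}(a), Lemma \ref{lem:ihara} applies at every step and shows that the form stays nonzero modulo $\fm$. Thus $f(\id)\not\equiv0\bmod\fm$.

Finally, a continuous character $\alpha$ of the pro-$p$ group $\fG_\fs^a$ takes values in $1+\fm$. By compactness $\sup|\alpha-1|_p<1$, so $\HF_\fs^\circ(\alpha)\equiv\HF_\fs^\circ(\id)=f(\id)\bmod\fm$.
\end{proof}

\subsection{The condition on $p$}\label{sec:large}
Fixed choices of $\delta$, $\fa_v$, $U$ and $\Omega_\infty$ serve for all but finitely many $p$. The number $D(\chi)$ is then independent of $p$. It is algebraic by Damerell's theorem (see \cite{Katz}) and nonzero by \ref{chi1}, so it is a unit for all large $p$.

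The explicit condition in \cite[\S6.4]{Lee} is that a certain constant $C(\K,\chi)'$ be a unit. After discarding the factors that are always units, it reads
\[
C(\K,\chi)'\doteq\frac{I^6}{Q^4}\left(\frac{L(\frac12,\chi)}{\Omega_\infty^\Sigma}\right)^2=\left(\frac{I^2}Q\right)^2D(\chi)^2 .
\]
(The factors $1+q_v^{-1}$ printed there arise as $L(1,\epsilon_v)^{-1}$, so we read them as $1$ at ramified $v$. This matters only if $p\mid q_v+1$ for a ramified $v$.) Since $D(\chi)$ is integral, the next lemma shows that Lee's condition implies ours. Its assumption at $2$ is in force throughout \cite{Lee}, and we use it nowhere else.

\begin{lem}
If all places of $\F$ above $2$ split in $\K$, then $I/Q$ is integral.
\end{lem}
\begin{proof}
Let $v\mid\fc$ be inert. The group $\K_v^1$ contains a cyclic subgroup of order $q_v+1$, so it suffices to show that $U_v$ has no element of order $p$. Such an element is not congruent to $\pm1$, so it is $\alpha_x$ with $x\tau\in\oo_w^\times$. By Lemma \ref{lem:R}(a), $R(\alpha_x,1)$ fixes $\varphi_v$.

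Let $y\in x\oo_v$. Then $\nn(y\tau^2)$ fixes $\varphi_v$ by \eqref{eq:small}, and $\mm(1-y\tau)$ multiplies it by $\chi(1-y\tau)$, because $1-y\tau\in\oo_w^\times$. Taking $y=x$ in \eqref{eq:cayley}, we see that $\varphi_v$ is an eigenvector of $\smat{1&\\x&1}$. So $\psi(xz\bar z)=1$ on the support of $\hat\varphi_v$, which is an ideal. Since the norm is surjective on units, the same holds with $y$ in place of $x$. Hence
\[
R(\alpha_y,1)\varphi_v=\chi(1-y\tau)\varphi_v\qquad(y\in x\oo_v).
\]
The functional $Z_v$ is invariant under $R(\alpha_y,1)$ and $Z_v(\varphi_v)\neq0$, so $\chi(1-y\tau)=1$. Also $\chi$ is trivial on $\oo_v^\times$. The set $\oo_v^\times(1+x\tau\oo_v)$ fills more than half of $\oo_w^\times$, so it generates that group. Thus $\chi_v$ is unramified, which contradicts $v\mid\fc$.
\end{proof}

\end{document}
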